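\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Mcg{\mathcal{M}}
\def\Torelli{\mathcal{I}}
\def\Pt{\mathfrak{Pt}}
\def\Lie{\mathfrak{L}}
\def\Lhat{\widehat{\mathfrak{L}}}
\def\m{\mathfrak{m}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\D{\mathfrak{D}}
\def\T{\mathcal{T}}
\def\Cyc{\mathcal{Z}}
\def\spH{\mathfrak{sp}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
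\newcommand{\gp}[1]{\mathsf{#1}}

\begin{document}

\title[]{Optimal targets for extensions of Morita homomorphisms\\ to the Ptolemy groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surface of genus $g$ with one boundary component, we extend all
Johnson and Morita homomorphisms to the Ptolemy groupoid by one closed formula.
Our extension of the $k$-th Morita homomorphism has twisted coefficients, and it
enlarges the target by a rank of order $g^{k+1}$, against $g^{2k}$ for the extension
known before. We prove that the exponent $k+1$ is optimal, and that
untwisted coefficients force an enlargement of asymptotic rank $(2g)^{2k}/(2k^2)$.
\end{abstract}

\maketitle

\begin{center}
\textsc{Introduction}
\end{center}

\vspace{0.2cm}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ whose boundary is a circle.
We write $\pi$ for its fundamental group, based on the boundary, and $\Mcg$ for its mapping class group.
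The kernels $\Mcg[k]$ of the actions of $\Mcg$ on the nilpotent quotients $\pi/\Gamma_{k+1}\pi$
form the \emph{Johnson filtration}, which starts with the Torelli group $\Torelli=\Mcg[1]$.
The group $\Mcg[k]$ carries the \emph{Johnson homomorphism} $\tau_k$ \cite{Johnson1,Morita},
with kernel $\Mcg[k+1]$, and the \emph{Morita homomorphism} \cite{Morita}
$$
M_k:\Mcg[k]\longrightarrow H_3(\pi/\Gamma_{k+1}\pi),
$$
with kernel $\Mcg[2k]$ \cite{Heap}.

In the Ptolemy groupoid $\Pt$, a mapping class is represented by a sequence of Whitehead moves
between fatgraphs. Morita and Penner \cite{MP} computed $\tau_1$ as a sum of contributions of these moves.
Bene, Kawazumi and Penner \cite{BKP} treated the higher $\tau_k$, using non-abelian coefficients.
Massuyeau \cite{Mas2} formulated the general problem: extend a homomorphism with values in $A$
to a canonical, possibly twisted, $1$-cocycle with values in some $\widetilde A\supset A$,
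keeping the formula simple and $\widetilde A/A$ small. His main theorem extends $M_k$ with values in
a finitely generated free abelian group $T_k(\pi)$, by way of the Suslin--Wodzicki chain map.
Day \cite{Day1,Day2} obtained similar crossed homomorphisms on $\Mcg$.
For fixed $k\geq 2$ and $g\to\infty$, one has
$$
\rk T_k(\pi)-\rk H_3(\pi/\Gamma_{k+1}\pi)\ \sim\ \frac{(2g)^{2k}}{2k^2}.
$$

In this paper, we construct an extension with a smaller target, and we bound all targets from below.
To each fatgraph $G$ we attach a canonical grading derivation $E_G$ of the Malcev Lie algebra of $\pi$.
Under a Whitehead move, $E_G$ changes by a symplectic derivation, which is an explicit series in three adjacent labels.
Truncating this series gives an extension of $M_k$ with values in a finitely generated free abelian group $B_k$
(Theorem \ref{th:Morita}), and
$$
\rk B_k-\rk H_3(\pi/\Gamma_{k+1}\pi)\ \sim\ \frac{(2g)^{k+1}}{k(k+1)}.
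$$
We call this extension ``Eulerian''. Unlike the one in \cite{Mas2}, it is twisted:
$\Mcg[k]$ acts non-trivially on $B_k$, and the embedding of $H_3(\pi/\Gamma_{k+1}\pi)$ depends on the base fatgraph.
Another truncation of the same series extends $\tau_k$, with the same drop from $g^{2k}$ to $g^{k+1}$
and with no twisting (Theorem \ref{th:Johnson}).

The lower bounds (Theorem \ref{th:minimal}) apply to arbitrary crossed homomorphisms on $\Mcg$, canonical or not.
The \emph{excess} of an extension of $M_k$ is the rank of its target minus the rank of $\Img M_k$.
We prove the following for $k\geq2$.
\begin{itemize}
\item The least possible excess has order $g^{k+1}$.
\item Call an extension \emph{strong} if all cocycles in its rational cohomology class are extensions;
untwisted and Eulerian extensions are strong. The least excess of a strong extension is the Hirsch length of
$\Torelli/\Mcg[k]$, up to an error $O(g)$. For $k\leq 6$ we find it exactly, in every genus $g\geq 3$.
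\item The constant $1/(k(k+1))$ above is optimal among strong extensions whose target contains
the module $H_3(\pi/\Gamma_{k+1}\pi)$.
\item The least excess of an untwisted extension is $(2g)^{2k}/(2k^2)+O(g^{2k-1})$.
Thus the twisting cannot be avoided, and $T_k(\pi)$ is asymptotically optimal among untwisted targets.
\end{itemize}
We do not know how to remove the error $O(g)$ for $k\geq 7$, and we do not determine
the lower-order terms in the untwisted case.

Several of the ideas come from elsewhere. Using a grading derivation as a $1$-cocycle is the classical way
to put affine structures on nilpotent groups; see for instance \cite{Scheuneman}.
Day \cite{Day2} realizes $\tau_k$ as a coboundary in a related but larger module, and he integrates over straightened simplices,
as we do implicitly in \eqref{eq:gamma}. The map $\kappa$ below is dual to the Cartan $3$-cocycle,
so our series belongs to the family of Wess--Zumino cocycles studied in \cite{ANXZ}.
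The derivation $E_G$ amounts to a symplectic expansion of $\pi$. Kuno \cite{Kuno} attaches such an expansion to any basis of $\pi$,
and he notes that the fatgraph expansion of \cite{BKP} is not symplectic;
the new feature of ours is its local behavior under Whitehead moves.
The lower bounds rely on theorems of Johnson \cite{Johnson3} and Hain \cite{Hain1}.

\tableofcontents

\section{A short review of fatgraphs and symplectic derivations}

\subsection{The Ptolemy groupoid}

We recall what we need from \cite{Penner,Godin} and \cite[\S1]{Mas2}.
The objects of $\Pt$ are the $\pi$-marked trivalent bordered fatgraphs, which we simply call \emph{fatgraphs}.
A fatgraph has one univalent vertex, and its other vertices are trivalent.
Its oriented edges are labelled by elements of $\pi$, opposite orientations having inverse labels.
The edge leaving the univalent vertex is labelled by $\zeta:=[\partial\Sigma]$.
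The edges entering a trivalent vertex, read in cyclic order, have labels $(\gp a,\gp b,\gp c)$ with $\gp{abc}=1$.
A \emph{Whitehead move} with labels $\gp a,\gp b,\gp c,\gp d$, where $\gp{abcd}=1$,
changes two adjacent vertices as follows:
\begin{equation}\label{eq:move}
(\gp a,\gp b,\gp{cd}),\ (\gp{ab},\gp c,\gp d)\quad\leadsto\quad(\gp b,\gp c,\gp{da}),\ (\gp a,\gp{bc},\gp d).
\end{equation}
These moves generate $\Pt$, and there is exactly one morphism $G\to G'$ between any two objects.
The group $\Mcg$ acts on the labels. This action on fatgraphs is free, with finitely many orbits.

\subsection{Symplectic derivations}

Let $H:=H_1(\Sigma;\Q)$, let $\Lie=\bigoplus_j\Lie_j$ be the free Lie algebra on $H$, and let $\Lhat$ be its completion.
Choose a basis $a_1,b_1,\dots,a_g,b_g$ of $H$ such that $\zeta$ has class $\omega:=\sum_i[a_i,b_i]$ in $\Lie_2$.
We give $H$ the symplectic form $x\cdot y$ for which this basis is symplectic, with $a_i\cdot b_i=1$.
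We set $\Omega:=\sum_i a_i\wedge b_i$, $\Sp:=\Sp(H)$ and $\spH:=\spH(H)$.
Let $\h_j$ be the space of derivations of $\Lie$ of degree $j$ that kill $\omega$. Then $\h_0=\spH$ and, as $g\to\infty$,
$$
\dim\h_j=2g\dim\Lie_{j+1}-\dim\Lie_{j+2}\sim \frac{(2g)^{j+2}}{(j+1)(j+2)}.
$$

For a Lie algebra $\mathfrak l$, let $\T(\mathfrak l)$ be the space spanned by symmetric bilinear symbols
$\langle x,y\rangle$ subject to $\langle[x,y],z\rangle=\langle x,[y,z]\rangle$.
When $\mathfrak l$ is complete, $\T(\mathfrak l)$ and the exterior powers of $\mathfrak l$ are completed too.
The space $\T(\Lie)$ is spanned by unitrivalent trees with leaves colored by $H$.
A tree with $j+2$ leaves has \emph{degree} $j$, and a tree of degree $1$ is a \emph{tripod}.
For each leaf $v$ of a tree $T$, we write $T=\langle c_v,T_v\rangle$, where $c_v$ is the color of $v$
and $T_v\in\Lie$ is read from $T$ rooted at $v$. The formula
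$$
T(x):=\sum_v(c_v\cdot x)\,T_v\qquad(x\in H)
$$
identifies the degree $j$ part of $\T(\Lie)$ with $\h_j$. Under this identification,
$[T,T']$ is obtained by letting the derivation $T$ act on the leaves of $T'$ \cite{Kontsevich,Levine}.

Let $\m$ be the Malcev Lie algebra of $\pi$, and let $\m_k:=\m/\Gamma_{k+1}\m$.
A \emph{symplectic expansion} is a continuous isomorphism $\theta:\m\to\Lhat$ that induces the identity of $H$
and sends $\log\zeta$ to $\omega$. Such expansions exist \cite{Mas1}.
Let $\D_j$ be the space of continuous derivations $\m\to\Gamma_{j+1}\m$ killing $\log\zeta$.
Any $\theta$ identifies $\D_j$ with $\prod_{i\geq j}\h_i$.
The group of continuous automorphisms of $\Lhat$ fixing $\omega$ is
$$
\mathcal A:=\Sp\ltimes\exp\Big(\prod_{i\geq1}\h_i\Big),
$$
and the identification of trees with derivations is $\mathcal A$-equivariant.
Hence there is an $\Mcg$-equivariant identification $\T(\m)=\D_0$ that does not depend on $\theta$.

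For $f\in\Mcg[k]$, the derivation $\log f$ lies in $\D_k$, and its class in $\D_k/\D_{k+1}=\h_k$ is $\tau_k(f)$.
Morita's homomorphism has a similar description.

\begin{theorem}[Igusa--Orr \cite{IO}, Heap \cite{Heap}, Massuyeau \cite{Mas1}]\label{th:mu}
The group $H_3(\pi/\Gamma_{k+1}\pi)$ is finitely generated and free abelian, and $M_k$ has kernel $\Mcg[2k]$.
There is an isomorphism
$$
\mu:H_3(\pi/\Gamma_{k+1}\pi;\Q)\simeq H_3(\m_k)\longrightarrow\D_k/\D_{2k}
$$
such that $\mu M_k(f)=\log f \bmod \D_{2k}$ for all $f\in\Mcg[k]$.
\end{theorem}

\noindent
Up to sign, $\mu^{-1}$ is the ``fission'' map of \cite{Mas1}. It sends $\delta$ to the class of any $w\in\Lambda^3\m$
with Koszul boundary $\partial_3w=\delta(z)$, where $z:=\theta^{-1}(\Omega)$.
Changing $z$ by a boundary $\partial_3w'$ changes $w$ by $\delta(w')$, which vanishes in $\Lambda^3\m_k$.
So $\mu$ is independent of $\theta$ and is $\Mcg$-equivariant.

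\subsection{Extensions}

Let $B$ be an $\Mcg$-module which is finitely generated and free as an abelian group.

\begin{definition}
A crossed homomorphism $\varphi:\Mcg\to B$ is an \emph{extension} of $M_k$ if its restriction to $\Mcg[k]$
is $\iota\circ M_k$ for some injective homomorphism $\iota$ defined on $\Img M_k$.
Its \emph{excess} is $\rk B-\rk\Img M_k$.
It is \emph{strong} if, for every $b\in B\otimes\Q$, the restriction of $f\mapsto\varphi(f)+fb-b$ to $\Mcg[k]$
also has this form, with $\iota$ depending on $b$.
It is \emph{untwisted} if $\Mcg[k]$ acts trivially on $B$. We use the same terms for $\tau_k$.
\end{definition}

Untwisted extensions are strong. Moreover, every crossed homomorphism satisfies
\begin{equation}\label{eq:conj}
\varphi(fuf^{-1})=f\varphi(u)+(1-fuf^{-1})\varphi(f)\qquad(f,u\in\Mcg).
\end{equation}
So $\varphi|_{\Mcg[k]}$ is $\Mcg$-equivariant exactly when $\Mcg[k]$ fixes all values of $\varphi$.

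An $\Mcg$-equivariant homomorphism $\widetilde\varphi:\Pt\to B$ defines a $1$-cocycle on the Torelli groupoid $\Pt/\Mcg[k]$,
with coefficients twisted by the action of $\Mcg[k]$ on $B$. For each fatgraph $G$, it also defines a crossed homomorphism
$f\mapsto\widetilde\varphi(G\to fG)$ on $\Mcg$. We call $\widetilde\varphi$ a \emph{groupoid extension}
if these crossed homomorphisms are extensions.

\section{Eulerian extensions of Morita homomorphisms}

\subsection{Construction}

An \emph{Euler derivation} is a continuous derivation $E$ of $\m$ that induces the identity of $H$ and satisfies
$E(\log\zeta)=2\log\zeta$. Euler derivations form an affine space over $\D_1$.
Each of them acts on $\Gamma_j\m/\Gamma_{j+1}\m$, and by commutator on $\D_j/\D_{j+1}$, as multiplication by $j$.
Let $E_0$ be the derivation of $\Lhat$ that multiplies $\Lie_j$ by $j$.
Taking eigenspaces shows that $\theta\mapsto\theta^{-1}E_0\theta$ is a bijection
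from symplectic expansions to Euler derivations.

We build Euler derivations from bivectors. For a complete free Lie algebra $\mathfrak l$ of finite rank,
denote the bracket map $\Lambda^2\mathfrak l\to\mathfrak l$ by $z\mapsto[z]$, and its kernel by $\Cyc(\mathfrak l)$.
Given free generators of $\mathfrak l$, define $\kappa:\Lambda^2\mathfrak l\to\T(\mathfrak l)$ by
\begin{equation}\label{eq:kappa}
\kappa(u\wedge v):=\frac{q-p}{q+p}\,\langle u,v\rangle
\end{equation}
for homogeneous $u,v$ of degrees $p,q$.

\begin{lemma}\label{lem:kappa}
The restriction of $\kappa$ to $\Cyc(\mathfrak l)$ does not depend on the generators.
It commutes with continuous derivations and with continuous homomorphisms between complete free Lie algebras.
\end{lemma}

\begin{proof}
A free Lie algebra has $H_2=0$. So $\Cyc(\mathfrak l)$ is the closed span of the bivectors
$x\wedge[y,z]+y\wedge[z,x]+z\wedge[x,y]$. If $x,y,z$ have degrees $p,q,r$, then $\kappa$ sends this bivector to
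$$
\frac{(q+r-p)+(r+p-q)+(p+q-r)}{p+q+r}\,\langle x,[y,z]\rangle=\langle x,[y,z]\rangle .
$$
By trilinearity this holds for all $x,y,z$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Euler}
Let $z\in\Lambda^2\m$ satisfy $[z]=\log\zeta$. Then
$$
E(z):=\theta^{-1}\circ\big(E_0-\kappa(\theta z-\Omega)\big)\circ\theta
$$
is an Euler derivation, which does not depend on the symplectic expansion $\theta$. Moreover,
$E(fz)=fE(z)f^{-1}$ for all $f\in\Mcg$, and $E(z)-E(z')=\kappa(z'-z)$.
\end{lemma}

\begin{proof}
For $z\in\Lambda^2\Lhat$ with $[z]=\omega$, set $F(z):=E_0-\kappa(z-\Omega)$.
The bracket $\Lambda^2H\to\Lie_2$ is injective, so $z-\Omega\in\Cyc(\Lhat)$ starts in degree $3$.
Hence $\kappa(z-\Omega)\in\prod_{i\geq1}\h_i$, and $E(z)$ is an Euler derivation.
The last identity follows from Lemma \ref{lem:kappa}. The remaining assertions follow from
\begin{equation}\label{eq:equivariance}
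F(\Psi z)=\Psi F(z)\Psi^{-1}\qquad(\Psi\in\mathcal A).
\end{equation}

Identity \eqref{eq:equivariance} is clear for $\Psi\in\Sp$. If $T$ is a tree of degree $j$, then
$$
T(\Omega)=\sum_i\big(T(a_i)\wedge b_i+a_i\wedge T(b_i)\big)=\sum_v c_v\wedge T_v .
$$
By \eqref{eq:kappa}, each of these $j+2$ terms contributes $\frac{j}{j+2}T$ to $\kappa(T\Omega)$. Thus
$\kappa(T\Omega)=jT=[E_0,T]$. Now let $T\in\prod_{i\geq1}\h_i$. Then $Tz\in\Cyc(\Lhat)$, and Lemma \ref{lem:kappa} gives
$$
\kappa(Tz)=[E_0,T]+[T,\kappa(z-\Omega)]=-[T,F(z)].
$$
Using the lemma again, we get $\kappa(T^nz)=-(\ad T)^nF(z)$ for all $n\geq1$.
Summing over $n$ gives $F(e^Tz)=e^{\ad T}F(z)$, as required.
\end{proof}

Next, we attach a bivector to each fatgraph. Set $\psi(s):=(1-e^{-s})^{-1}-s^{-1}\in\Q[[s]]$ and
\begin{equation}\label{eq:gamma}
\gamma(x,y):=\int_0^1\psi(\ad u_t)(y)\wedge u_t\;dt,\qquad\text{where } u_t:=\log(e^xe^{ty}).
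\end{equation}
In each degree, the integrand is a polynomial in $t$. For $\gp{abc}=1$, set
$$
\beta(\gp a,\gp b,\gp c):=\tfrac13\big(\gamma(\log\gp a,\log\gp b)+\gamma(\log\gp b,\log\gp c)+\gamma(\log\gp c,\log\gp a)\big).
$$
This expression is invariant under cyclic permutations.
So, for a fatgraph $G$, we can form the sum $z_G:=\sum\beta(\gp a,\gp b,\gp c)\in\Lambda^2\m$ over its trivalent vertices.

\begin{lemma}\label{lem:z}
We have $[\beta(\gp a,\gp b,\gp c)]=\log\gp a+\log\gp b+\log\gp c$ and $[z_G]=\log\zeta$.
\end{lemma}

\begin{proof}
The formula for the derivative of the exponential gives
$$
\frac{du_t}{dt}=\frac{\ad u_t}{1-e^{-\ad u_t}}(y)=y+[u_t,\psi(\ad u_t)(y)].
$$
Integrating, we obtain $[\gamma(x,y)]=x+y-\log(e^xe^y)$, which implies the first identity.
In $[z_G]$, the two ends of an internal edge contribute opposite terms, and only $\log\zeta$ remains.
\end{proof}

Set $E_G:=E(z_G)$. The variation of $E_G$ will be expressed by the universal series
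\begin{equation}\label{eq:Phi}
\Phi(x,y,z):=\kappa\big(\beta(\gp b,\gp c,\gp{da})+\beta(\gp a,\gp{bc},\gp d)
-\beta(\gp a,\gp b,\gp{cd})-\beta(\gp{ab},\gp c,\gp d)\big).
\end{equation}
It is computed by \eqref{eq:kappa} in the complete free Lie algebra on $x,y,z$,
with $\gp a:=e^x$, $\gp b:=e^y$, $\gp c:=e^z$ and $\gp d:=(\gp{abc})^{-1}$.

\begin{theorem}\label{th:Morita}
There is an $\Mcg$-equivariant homomorphism $\widetilde e:\Pt\to\D_1$ whose value on the Whitehead move
\eqref{eq:move} is $\Phi(\log\gp a,\log\gp b,\log\gp c)$.
For every $k\geq1$, its reduction modulo $\D_{2k}$ is a strong groupoid extension
$$
\widetilde e_k:\Pt\longrightarrow B_k
$$
of $M_k$, where $B_k$ is an $\Mcg$-invariant lattice in $\D_1/\D_{2k}$. For each fatgraph $G$, the map
$\iota_G:=\ad(E_G)\circ\mu$ embeds $H_3(\pi/\Gamma_{k+1}\pi)$ into $B_k$, and
$$
\widetilde e_k(G\to fG)=\iota_G M_k(f)\qquad\text{for all } f\in\Mcg[k].
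$$
Finally, $\rk B_k-\rk H_3(\pi/\Gamma_{k+1}\pi)=\sum_{j=1}^{k-1}\dim\h_j$.
\end{theorem}

\begin{proof}
Define $\widetilde e(G\to G'):=E_G-E_{G'}$. This is a homomorphism. It is equivariant, because $z_{fG}=fz_G$.
By Lemma \ref{lem:Euler}, it equals $\kappa(z_{G'}-z_G)$.
The argument of $\kappa$ in \eqref{eq:Phi} has zero bracket by Lemma \ref{lem:z}.
For the move \eqref{eq:move}, the substitution $(x,y,z)\mapsto(\log\gp a,\log\gp b,\log\gp c)$ sends this argument to $z_{G'}-z_G$.
So the formula for the move follows from Lemma \ref{lem:kappa}.

Let $E$ be any Euler derivation and let $f\in\Mcg[k]$. Since $[\D_k,\D_k]\subset\D_{2k}$, we have
\begin{equation}\label{eq:restriction}
E-fEf^{-1}=E-e^{\ad\log f}E\equiv[E,\log f]\pmod{\D_{2k}}.
\end{equation}
The operator $\ad E$ is bijective on $\D_k/\D_{2k}$, its eigenvalues being $k,\dots,2k-1$.
For $E=E_G$, Theorem \ref{th:mu} now gives the assertions about $\iota_G$, over $\Q$.
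Adding the coboundary of $b\in\D_1$ amounts to replacing $E_G$ by the Euler derivation $E_G-b$. So the extension is strong.

It remains to find the lattice. The additive span of $\log\pi$ in $\m_{2k}$ is an $\Mcg$-invariant lattice \cite[\S3.2]{Mas2}.
The endomorphisms preserving it form an $\Mcg$-invariant lattice $R$ in $\End(\m_{2k})$,
and $\D_1/\D_{2k}$ is a subspace of $\End(\m_{2k})$.
There are finitely many orbits of fatgraphs, so the $E_G$ have a common denominator with respect to $R$.
So do the elements of $\mu\big(H_3(\pi/\Gamma_{k+1}\pi)\big)$.
Hence there is a least integer $d\geq1$ such that $\frac1dR$ contains all the $E_G-E_{G'}$ and the images of all the $\iota_G$.
We take $B_k:=\frac1dR\cap(\D_1/\D_{2k})$. The rank formula follows from Theorem \ref{th:mu}.
\end{proof}

\begin{remark}
Let $\theta_G$ be the symplectic expansion corresponding to $E_G$. Then $\Psi:=\theta_{G'}\theta_G^{-1}$
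is the unique element of $\exp(\prod_{i\geq1}\h_i)$ such that
$$
\Psi^{-1}E_0\Psi=E_0-\theta_G\circ\widetilde e(G\to G')\circ\theta_G^{-1}.
$$
It only depends on the morphism $G\to G'$ modulo $\Torelli$.
So $\widetilde e$ determines a non-abelian cocycle of the kind considered in \cite{BKP}, with symplectic values.
\end{remark}

\subsection{Comparison of ranks}\label{subsec:ranks}

The group $T_k(\pi)$ of \cite{Mas2} is generated by the values of the Suslin--Wodzicki map in $\Lambda^3\m_k/\Img\partial_4$.
These values are given by a universal polynomial in three logarithms $x,y,z$,
whose trilinear part is $\frac16x\wedge y\wedge z$ \cite[\S3.2 and Appendix]{Mas2}.
Replacing the three group elements by their powers isolates this part, so $T_k(\pi)$ has full rank.
Since $H_2(\m_k)\simeq\Lie_{k+1}$, it follows that
\begin{equation}\label{eq:oldrank}
\rk T_k(\pi)-\rk H_3(\pi/\Gamma_{k+1}\pi)=\dim\Img\partial_3=\binom{\dim\m_k}{2}-\sum_{j=2}^{k+1}\dim\Lie_j .
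\end{equation}
For $k\geq2$, this number is $(2g)^{2k}/(2k^2)+O(g^{2k-1})$. The corresponding number in Theorem \ref{th:Morita}
is asymptotic to $(2g)^{k+1}/(k(k+1))$. In genus $3$, for instance, the two numbers are $125$ and $20$ for $k=2$,
and they are $3695$ and $125$ for $k=3$.

\section{Eulerian extensions of Johnson homomorphisms}

\subsection{Construction}

A shorter truncation of the same cocycle gives an untwisted extension.

\begin{theorem}\label{th:Johnson}
The reduction of $\frac1k\widetilde e$ modulo $\D_{k+1}$ is an $\Mcg$-equivariant homomorphism from $\Pt/\Mcg[k]$
to a lattice in $\D_1/\D_{k+1}$. Its restriction to each vertex group $\Mcg[k]$ is $\tau_k$.
Its target has rank $\sum_{j=1}^k\dim\h_j$.
\end{theorem}

\begin{proof}
The group $\Mcg[k]$ acts trivially on $\D_1/\D_{k+1}$, so the reduction descends to $\Pt/\Mcg[k]$.
It takes values in the image of $\frac1kB_k$. By \eqref{eq:restriction}, we have
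$\widetilde e(G\to fG)\equiv k\,\tau_k(f)$ modulo $\D_{k+1}$ for all $f\in\Mcg[k]$.
\end{proof}

The target $U_k(\pi)$ of the extension of $\tau_k$ in \cite{Mas2} maps onto a lattice of $\Img\partial_3\subset\Lambda^2\m_k$,
and this map kills $\Img\tau_k$. So its excess is at least the number \eqref{eq:oldrank}, of order $g^{2k}$.
The excess in Theorem \ref{th:Johnson} has order $g^{k+1}$, which is optimal by Proposition \ref{prop:Johnson}.
Day's extension of $\tau_k$ to $\Mcg$ \cite{Day2} is built in $\Hom(H,\Gamma_2\m_{k+1})$,
whose dimension is asymptotically $k+2$ times the rank of our target.

\subsection{Example: the abelian case}

Up to terms of degree at least $4$, we find
$$
\beta(e^x,e^y,e^{-y}e^{-x})\equiv\gamma(x,y)\equiv-\tfrac12\,x\wedge y-\tfrac1{12}\,(x-y)\wedge[x,y].
$$
So the argument of $\kappa$ in \eqref{eq:Phi} starts with $-\frac16(x\wedge[y,z]+y\wedge[z,x]+z\wedge[x,y])$, and
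$$
\Phi(x,y,z)=-\tfrac16\langle x,[y,z]\rangle+(\text{trees with at least four leaves}).
$$
For $k=1$ we thus recover, up to normalization, the cocycle of Morita and Penner \cite{MP}.

\section{Minimal extensions of Morita homomorphisms}

From now on, $g\geq3$ and $k\geq 2$. Asymptotic statements refer to fixed $k$ and $g\to\infty$.
Let $\g_j\subset\h_j$ be the span of $\Img\tau_j$. Then $\g:=\bigoplus_{j\geq1}\g_j$ is an $\spH$-stable Lie algebra, and
$$
n_k:=\sum_{j=1}^{k-1}\dim\g_j
$$
is the Hirsch length of $\Torelli/\Mcg[k]$. By invariant theory, the $\spH$-module $\h_j$ has at most
$\dim\End_{\spH}(H^{\otimes(j+2)})\leq(2j+3)!!$ irreducible summands. We set $C_k:=\sum_{j=1}^{k-1}(2j+3)!!$.

\begin{theorem}\label{th:minimal}
Extensions of $M_k$ satisfy the following.
\begin{enumerate}
\item If $g\geq2k-1$, every extension has excess at least $\ell\dim\Lie_k(\Q^\ell)$, where $\ell:=\lfloor g/3\rfloor$.
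The least excess has order $g^{k+1}$.
\item The least excess of a strong extension lies between $n_k-2gC_k$ and $n_k$.
It equals $n_k$ for $k=2$, and $n_k-1$ for $3\leq k\leq6$.
\item Let $B$ be the target of a strong extension. If $B\otimes\Q$ has an $\Mcg$-submodule isomorphic to
$H_3(\pi/\Gamma_{k+1}\pi;\Q)$, then
$$
\rk B-\rk H_3(\pi/\Gamma_{k+1}\pi)\ \geq\ \dim\g_{k-1}-C_k\ \sim\ \frac{(2g)^{k+1}}{k(k+1)}.
$$
\item The least excess of an untwisted extension is $\dfrac{(2g)^{2k}}{2k^2}+O(g^{2k-1})$.
\end{enumerate}
\end{theorem}

\noindent
Part (3) says that $B_k$ is asymptotically optimal. The upper bound in (2) comes from a cocycle that is
rationally cohomologous to the Eulerian one, and whose values lie in the smaller module built on $\g$ instead of $\h$.
The proof of the theorem occupies the next three subsections.

\subsection{Reduction to Lie algebras}

We use Johnson's theorems that $\g_1=\h_1\simeq\Lambda^3H$ and $H_1(\Torelli;\Q)\simeq\Lambda^3H$ \cite{Johnson1,Johnson3}.
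We also use the following result, which comes from the natural splitting of the weight filtration in Hodge theory;
see \cite{Hain1} and \cite[\S1.3--1.4]{Hain2}.

\begin{theorem}[Hain]\label{th:Hain}
There is a symplectic expansion such that, for every $m\geq2$, the Zariski closure of the image of $\Mcg$ in
$\Aut(\Lie/\Lie_{>m})$ is $\Sp\ltimes\exp(\g/\g_{\geq m})$, and the closure of the image of $\Torelli$ is the second factor.
\end{theorem}

We fix this expansion. Let $\varphi:\Mcg\to B$ be an extension of $M_k$ or of $\tau_k$.
We put $m:=2k$ in the first case and $m:=k+1$ in the second, and we write $\n:=\g/\g_{\geq m}$.
By \eqref{eq:conj}, $\varphi$ takes its values in
$$
V:=(B\otimes\Q)^{\Mcg[m]}.
$$
So $\Gamma:=\Mcg/\Mcg[m]$ acts on $V$ by the affine maps $\rho(f):b\mapsto fb+\varphi(f)$.
Let $N:=\Torelli/\Mcg[m]$.

\begin{lemma}\label{lem:reduction}
There is a Lie algebra homomorphism $\dot\rho:\spH\ltimes\n\to\mathfrak{gl}(V)\ltimes V$ such that
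$\rho(f)=\exp\dot\rho(\log f)$ for all $f$ in a finite-index subgroup of $N$.
\end{lemma}

\begin{proof}
Embed $\Gamma$ diagonally in the product of $\Sp\ltimes\exp\n$ with the affine group of $V$.
Let $\mathbf G$ be the Zariski closure of $\Gamma$, and let $\mathbf U$ be the identity component of the closure of $N$.
The subgroup $N':=N\cap\mathbf U$ has finite index in $N$ and is dense in $\mathbf U$.

Being connected and nilpotent, $\mathbf U$ is the product of a torus $\mathbf S$ and a unipotent group.
The torus is normal in $\mathbf G$, so it is central in the identity component of $\mathbf G$.
Hence the projection $N'\to\mathbf S$ is invariant under conjugation by a finite-index subgroup of $\Gamma$.
Since $N$ is finitely generated and nilpotent, $H_1(N';\Q)=H_1(N;\Q)=\Lambda^3H$.
This module has no non-zero coinvariants under a finite-index subgroup of $\Sp(2g;\mathbb Z)$.
So the image of $N'$ in $\mathbf S$ is finite. It is also dense, so $\mathbf S$ is trivial.

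Thus $\mathbf U$ is unipotent, and its dimension is at most the Hirsch length of $N'$, which is $\dim\n$.
By Theorem \ref{th:Hain}, the projection $\operatorname{Lie}\mathbf G\to\spH\ltimes\n$ is onto,
and it maps the ideal $\operatorname{Lie}\mathbf U$ onto $\n$, hence isomorphically.
By Levi's theorem, it also has a section over $\spH$. Together these give a section over $\spH\ltimes\n$.
We define $\dot\rho$ as this section followed by the second projection.
\end{proof}

We regard $V$ as a module over $\spH\ltimes\n$ through the linear part of $\dot\rho$.
For $b\in V$, let $\varphi_b(x)$ be the value at $b$ of the affine vector field $\dot\rho(x)$. Then
\begin{equation}\label{eq:cocycle}
\varphi_b([x,y])=x\,\varphi_b(y)-y\,\varphi_b(x),
\end{equation}
so the kernel $\s_b$ of $\varphi_b:\n\to V$ is a Lie subalgebra.
By Whitehead's lemma, there is a point $o\in V$ with $\varphi_o(\spH)=0$. The map $\varphi_o:\n\to V$ is then $\spH$-equivariant.

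The logarithm embeds $\Mcg[k]/\Mcg[m]$ as a lattice in $\n_{\geq k}$.
So a non-zero element of $\s_b\cap\n_{\geq k}$ would give a non-trivial $f\in\Mcg[k]/\Mcg[m]$ with $\varphi(f)+fb-b=0$. Therefore
\begin{equation}\label{eq:free}
\s_b\cap\n_{\geq k}=0\quad\text{for $b=0$, and for all $b\in V$ if $\varphi$ is strong.}
\end{equation}
If $\varphi$ is untwisted, then $\n_{\geq k}$ acts trivially on the module $V$.

Finally, we need some facts on weights. We give $b_i$ the weight $\epsilon_i$ and $a_i$ the weight $-\epsilon_i$.
The \emph{norm} of $\sum\nu_i\epsilon_i$ is $\sum|\nu_i|$.
The weights of $\h_j$ have norm at most $j+2$ and congruent to $j$ modulo $2$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item If $g\geq2j+1$, every tree of degree $j$ with pairwise orthogonal colors lies in $\g_j$.
\item We have $\dim\h_j-\dim\g_j=O(g^j)$.
\item If $g\geq n+1$, a finite-dimensional $\spH$-module with a weight of norm at least $n$
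has dimension at least $\min\big\{2^n\binom gn,\ 2^{n+1}\binom g{n+1}\big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using $\Sp$, we may assume that the colors lie in the span of $b_1,\dots,b_{j+2}$.
Cut each of the $j-1$ inner edges, and color its two ends by $a_q$ and $b_q$ for a new index $q$.
Up to sign, the tree is an iterated bracket of the resulting tripods.

(2) By (1), for large $g$ the weights of $\h_j/\g_j$ have norm at most $j$.
So each of its boundedly many irreducible summands has dimension at most $(2g)^j$.

(3) Some highest weight $\lambda$ has norm at least $n$. Choose $n'\in\{n,n+1\}$ of the same parity as this norm.
Then $\epsilon_1+\dots+\epsilon_{n'}$ is dominated by $\lambda$, so it is a weight.
Its orbit under the Weyl group has $2^{n'}\binom g{n'}$ elements.
\end{proof}

\subsection{Twisted extensions}

We now prove parts (1)--(3) of Theorem \ref{th:minimal}. Here $m=2k$.

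\emph{Upper bounds.}
By Theorem \ref{th:Hain}, the crossed homomorphism $f\mapsto E_0-fE_0f^{-1}$ takes its values in $\n$.
As in the proof of Theorem \ref{th:Morita}, these values lie in an invariant lattice, and they define a strong extension.
Its excess is $n_k=O(g^{k+1})$. The logarithm of the boundary Dehn twist is $\pm\ad\omega\in\g_2$, and it is fixed by $\Mcg$.
For $k\geq3$, the line that it spans meets $\n_{\geq k}$ trivially.
By \eqref{eq:restriction}, dividing by this line gives a strong extension of excess $n_k-1$.

\emph{Lower bounds.}
Let $b$ satisfy \eqref{eq:free}. Since $\dim V\geq\dim\n-\dim\s_b$, the excess is at least $n_k-\dim\s_b$.
Let $\gr\s_b$ be the graded space of lowest-degree terms of elements of $\s_b$.
It has the same dimension as $\s_b$, and it is concentrated in degrees less than $k$.
The bracket of two of its elements has degree less than $2k$, so it is not affected by the truncation.
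Hence \emph{$\gr\s_b$ is a Lie subalgebra of $\g$ concentrated in degrees less than $k$.}

For (1), take $b=0$. The degree $k-1$ part $S$ of $\gr\s_0$ is abelian, because $2k-2\geq k$.
The excess is at least the codimension of $S$ in $\g_{k-1}$.
Choose three disjoint sets $I,J,P$ of $\ell$ indices each.
Let $L_I$ and $L_J$ be the degree $k$ parts of the free Lie algebras on $(b_i)_{i\in I}$ and $(b_i)_{i\in J}$.
The map $u\otimes u'\mapsto\langle u,u'\rangle$ is injective on $L_I\otimes L_J$,
as one sees by sending $\langle u,u'\rangle$ to the cyclic word $uu'$.
So there is a linear form $\lambda$ on $\h_{2k-2}$ for which $\lambda\langle u,u'\rangle$ is a perfect pairing of $L_I$ with $L_J$.
By Lemma \ref{lem:weights}(1), the trees $\langle a_p,u\rangle$ and $\langle b_p,u'\rangle$,
with $p\in P$, $u\in L_I$ and $u'\in L_J$, span a subspace $Y$ of $\g_{k-1}$.
Trees of the same family commute, and
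$$
[\langle a_p,u\rangle,\langle b_{p'},u'\rangle]=\delta_{pp'}\langle u,u'\rangle .
$$
So $\lambda([-,-])$ is a symplectic form on $Y$, and $\dim Y=2\ell\dim L_I$.
Since $S\cap Y$ is isotropic, $S$ has codimension at least $\ell\dim L_I$. This proves (1).

For (2), take $b=o$, so that $\gr\s_o$ is $\spH$-stable.
By Proposition \ref{prop:finite} in the Appendix, each of its irreducible summands is trivial or isomorphic to $H$.
Hence $\dim\s_o\leq2gC_k$. By the same proposition, a summand $H$ in degree $j$ has $j\geq3$
and produces a non-zero bracket in degree $2j$. This forces $2j<k$, so it cannot occur for $k\leq6$.
Moreover, $\h_j$ has no invariants for odd $j$, while $\dim\h_2^{\spH}=1$ and $\h_4^{\spH}=0$ \cite{MSS}.
Thus $\s_o=0$ for $k=2$, and $\dim\s_o\leq1$ for $3\leq k\leq6$. This proves (2).

For (3), identify the given submodule $A$ with $\h_k\oplus\dots\oplus\h_{2k-1}$ by means of $\mu$. It lies in $V$.
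The group $\mathbf G$ acts on $A$ through its projection to $\Sp\ltimes\exp\n$,
so $\spH\ltimes\n$ acts on $A$ by the adjoint action.
Let $X$ be the $\spH$-module of those $x\in\g_{k-1}$ such that $\varphi_o(x)\in A$.
By the parity of the norms of weights, $\varphi_o(X)$ has no component in $\h_k$. So it is killed by $\g_{k-1}$.
Then \eqref{eq:cocycle} gives $\varphi_o([X,X])=0$, and \eqref{eq:free} gives $[X,X]=0$.
By Proposition \ref{prop:finite}, $\spH$ acts trivially on $X$. Hence
$\dim V/A\geq\dim\g_{k-1}-\dim X\geq\dim\g_{k-1}-C_k$.
With Lemma \ref{lem:weights}(2), this proves (3).

\subsection{Untwisted extensions}

We now prove part (4). The upper bound is given by the extension of \cite{Mas2},
in view of \eqref{eq:oldrank} and Lemma \ref{lem:weights}(2).

For the lower bound, let $\varphi$ be untwisted and assume $g\geq3k+1$.
Write $\phi:=\varphi_o$ and $Q:=V/\phi(\n_{\geq k})$. The excess is at least $\dim Q$.
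Since $\n_{\geq k}$ acts trivially on $V$, we have
\begin{equation}\label{eq:action}
x\,\phi(y)=\phi([x,y])\qquad(x\in\n,\ y\in\n_{\geq k}).
\end{equation}
The weights of $\n$ have norm at most $2k+1$. If $V$ has a weight of larger norm, then so has $Q$.
In that case, Lemma \ref{lem:weights}(3) bounds $\dim Q$ from below by a quantity of order $g^{2k+2}$, and we are done.
So we assume that
\begin{equation}\label{eq:small}
\text{all weights of $V$ have norm at most $2k+1$.}
\end{equation}

For $S\subset\{1,\dots,2k\}$, let $L(S)$ be the space of Lie polynomials that are multilinear in $(b_i)_{i\in S}$,
and let $S'$ be the complement of $S$. Put $p:=2k+1$, $r:=2k+2$ and $r':=2k+3$.
For $1\leq i\leq2k$, the tripod
$$
x_i:=\langle a_i,[b_r,b_{r'}]\rangle
$$
acts on trees colored by $b_1,\dots,b_{2k}$ by the substitution $b_i\mapsto[b_r,b_{r'}]$.
It is injective on the trees that are multilinear in these $2k$ letters,
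because it sends $\langle b_i,w\rangle$ to $\langle b_r,[b_{r'},w]\rangle$.
For $|S|=k$, $u\in L(S)$ and $u'\in L(S')$, we set
$$
s:=\langle a_p,u\rangle,\qquad s':=\langle b_p,u'\rangle,\qquad \sigma(u\otimes u'):=s\,\phi(s')\in V .
$$
The trees $s,s'$ lie in $\g_{k-1}$ by Lemma \ref{lem:weights}(1), and $[s,s']=\langle u,u'\rangle$.

\begin{lemma}\label{lem:key}
The vector $x_i\,\sigma(u\otimes u')$ is zero if $i\in S$, and it is $\phi([x_i,\langle u,u'\rangle])$ if $i\in S'$.
\end{lemma}

\begin{proof}
Suppose that $i\in S$. Since $[x_i,s]\in\g_k$ acts trivially, $x_is\,\phi(s')=s\,x_i\phi(s')$.
This vector has weight
$$
\nu:=\epsilon_1+\dots+\epsilon_{2k}-\epsilon_i+\epsilon_r+\epsilon_{r'},
$$
of norm $2k+1$. By linearity, we may assume that $u=[b_{l_1},[\dots,[b_{l_{k-1}},b_i]\dots]]$.
Put $q_0:=p$ and $q_{k-1}:=i$, and choose distinct indices $q_1,\dots,q_{k-2}$ larger than $2k+3$. Then
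$$
s=[t_{k-1},[\dots,[t_2,t_1]\dots]],\qquad\text{where } t_j:=\langle a_{q_{j-1}},[b_{l_j},b_{q_j}]\rangle .
$$
Expanding the brackets writes $s\,x_i\phi(s')$ as a sum of vectors $t_jv$, where $v$ has weight
$$
\nu-\epsilon_{l_j}+\epsilon_{q_{j-1}}-\epsilon_{q_j}.
$$
Neither $\epsilon_{q_{j-1}}$ nor $\epsilon_{q_j}$ occurs in $\nu$, so this weight has norm $2k+2$.
By \eqref{eq:small}, $v=0$.

Suppose now that $i\in S'$. The same argument, with $b_p$ in place of $a_p$, gives $x_is'\phi(s)=0$.
By \eqref{eq:cocycle}, we have $s\,\phi(s')=s'\phi(s)+\phi(\langle u,u'\rangle)$. We conclude with \eqref{eq:action}.
\end{proof}

\begin{lemma}\label{lem:injective}
The map $\sigma$ induces an injection from $W:=\bigoplus_{|S|=k,\ 1\in S}L(S)\otimes L(S')$
to the weight space of $Q$ of weight $\epsilon_1+\dots+\epsilon_{2k}$.
\end{lemma}

\begin{proof}
Let $\xi=\sum_S\xi_S\in W$ satisfy $\sigma(\xi)=\phi(y)$ with $y\in\n_{\geq k}$.
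By \eqref{eq:free}, $y$ has weight $\epsilon_1+\dots+\epsilon_{2k}$.
So $y$ has degree $2k-2$ and is multilinear in $b_1,\dots,b_{2k}$.
Applying $x_1$, and using Lemma \ref{lem:key} and \eqref{eq:action}, we get $\phi([x_1,y])=0$.
Hence $[x_1,y]=0$, so $y=0$ and $\sigma(\xi)=0$. Applying $x_i$, we obtain in the same way
\begin{equation}\label{eq:sum}
\sum_{S\not\ni i}\langle\xi_S\rangle=0\qquad(2\leq i\leq2k),
\end{equation}
where $\langle u\otimes u'\rangle:=\langle u,u'\rangle$.

We now root all trees at $b_1$. We have $\langle u,u'\rangle=\langle b_1,\ad(\bar u)(u')\rangle$,
where $u\mapsto\bar u$ is an isomorphism from $L(S)$ to the span of the multilinear associative words in $(b_l)_{l\in S\setminus\{1\}}$.
Expand $\ad(\bar u)(u')$ in the tensor algebra. For $i\in S'$, its words ending with $b_i$
are exactly the words of the product $\bar u\,u'$ ending with $b_i$.
Let $\bar\xi$ be the image of $\xi$ under $u\otimes u'\mapsto\bar u\,u'$.
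Then \eqref{eq:sum} says that $\bar\xi$ contains no word ending with $b_i$, for any $i$. So $\bar\xi=0$.
The map $\xi\mapsto\bar\xi$ is injective, because the first $k-1$ letters of a word determine $S$
and separate the two factors. Hence $\xi=0$.
\end{proof}

We have $\dim W=\binom{2k-1}{k-1}\big((k-1)!\big)^2=(2k-1)!/k$. Summing over the orbit of the weight under the Weyl group, we obtain
$$
\dim Q\ \geq\ 2^{2k}\binom g{2k}\frac{(2k-1)!}{k}\ =\ \frac{(2g)^{2k}}{2k^2}+O(g^{2k-1}).
$$
This completes the proof of Theorem \ref{th:minimal}. \qed

\subsection{The case of Johnson homomorphisms}

A shorter weight argument applies to $\tau_k$.

\begin{proposition}\label{prop:Johnson}
The least excess of an untwisted extension of $\tau_k$ has order $g^{k+1}$.
\end{proposition}

\begin{proof}
The upper bound follows from Theorem \ref{th:Johnson} and Lemma \ref{lem:weights}(2).
For the lower bound, we have $m=k+1$, and we assume $g\geq2k+1$. Put $\phi:=\varphi_o$ and $A:=\phi(\g_k)$.
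By \eqref{eq:cocycle}, $\n$ acts trivially on $A$.
Let $T$ be a tree whose leaves are colored by $b_1,\dots,b_{k+2}$. Then $\phi(T)\neq0$ by \eqref{eq:free}.

Write $T$ as an iterated bracket of $k$ tripods, as in Lemma \ref{lem:weights}(1).
By \eqref{eq:cocycle}, $\phi(T)$ is a sum of vectors $tv$, where $t$ is one of these tripods
and the weight of $v$ is that of $T$ minus that of $t$.
If $t$ has $d\geq1$ leaves coming from cut edges, this weight has norm $k-1+2d\geq k+1$.
Some $tv$ is non-zero, and then $v\notin A$. So $V/A$ has a weight of norm at least $k+1$,
and Lemma \ref{lem:weights}(3) applies.
\end{proof}

\appendix

\section{Finite-dimensional Lie algebras of symplectic derivations}

We prove here the statement used in Theorem \ref{th:minimal}. The positivity argument is modelled on the
theory of invariant cones in Lie algebras; see \cite{Neeb}.

\begin{lemma}\label{lem:positive}
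Let $T\in\h_j$ with $j\geq1$, and assume that some power of $\ad T$ kills $\h_0$.
Let $v\in H$ and $\xi:=\langle v,v\rangle$. If $[T,[T,\xi]]=0$, then $[T,\xi]=0$.
\end{lemma}

\begin{proof}
Give $\mathfrak u(n)$ an invariant inner product $(-,-)$.
Each point $p$ of the real vector space $\Hom(H,\mathfrak u(n))$ extends to a Lie homomorphism on $\Lie$.
So each $S\in\T(\Lie)$ defines a polynomial function $F_S$, with $F_{\langle u,u'\rangle}(p)=(p(u),p(u'))$.
The derivation $T$ defines the polynomial vector field $p\mapsto p\circ T|_H$,
along which $F_S$ has derivative $F_{[T,S]}$.

Let $p_t$ be a maximal integral curve. For every $x\in H$, the function $|p_t(x)|^2=F_{\langle x,x\rangle}(p_t)$
is a polynomial in $t$, by the assumption on $\ad T$.
So $p_t$ stays bounded on bounded intervals, and it is defined for all real $t$.
The function $|p_t(v)|^2$ is non-negative and has zero second derivative, so it is constant.
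Thus $F_S=0$ for all $n$, where $S:=[T,\xi]$.

Differentiating $F_S$ shows that every $p$ kills the Lie polynomials $S(x)$ for $x\in H$.
A non-zero Lie polynomial cannot vanish identically on $\mathfrak u(n)\otimes\mathbb C=\mathfrak{gl}_n(\mathbb C)$ for all $n$.
Hence $S=0$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $g\geq3$ and $j\geq1$. Let $X\subset\h_j$ be a non-trivial irreducible $\spH$-submodule
that generates a finite-dimensional Lie algebra. Then $X\simeq H$, $[X,X]\neq0$ and $j\geq3$.
\end{proposition}

\begin{proof}
Set $X_1:=X$ and $X_{r+1}:=[X,X_r]\subset\h_{(r+1)j}$. These modules vanish for large $r$.
Let $c$ be the largest index such that $\spH$ acts non-trivially on $X_c$.
Then $X_{c+2}$ is both a trivial module and a quotient of $X\otimes X_{c+1}$, which is a sum of copies of $X$.
So $X_r=0$ for all $r\geq c+2$.

Let $T\in X_c$ be a non-zero vector of weight $\nu=\sum\nu_i\epsilon_i$ with $\nu_1<0$.
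Such a vector exists, by symmetry under the Weyl group.
The element $\xi:=\langle b_1,b_1\rangle$ is a root vector for $2\epsilon_1$, so $[T,\xi]\neq0$ by the representation theory of $\mathfrak{sl}_2$.
Since $(\ad T)^r\h_0\subset X_{rc}$, Lemma \ref{lem:positive} applies.
It shows that $[T,[T,\xi]]$ is a non-zero element of $X_{2c}$, of weight $2\nu+2\epsilon_1$.
Hence $2c\leq c+1$, so $c=1$ and $[X,X]\neq0$. As $X_2$ is a trivial module, we also get $\nu=-\epsilon_1$.
Taking for $\nu$ the lowest weight of $X$ gives $X\simeq H$. In particular, $j$ is odd.

If $j=1$, then $X$ consists of the trees $\langle x,\omega\rangle$ with $x\in H$. But
$$
[\langle b_1,\omega\rangle,\langle b_2,\omega\rangle]=\langle[b_2,b_1],\omega\rangle
$$
is non-zero, as its summand involving $a_3$ and $b_3$ shows, and it has non-zero weight.
This contradicts the triviality of the module $X_2$.
\end{proof}

\end{document}
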